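\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fil}{{\rm fil}}
\newcommand{\rest}{{\restriction}}
\newcommand{\vare}{\varepsilon}
\newcommand{\gdl}{{\mathfrak d}_\lambda}
\newcommand{\bqz}{{{\mathbb Q}^0_\lambda}}
\newcommand{\Mkkk}{{\bf M}^\lambda_{\lambda,\lambda}}
\newcommand{\covM}{{\rm cov}(\Mkkk)}

\begin{document}

\title{A short construction of very reasonable ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

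\subjclass{Primary 03E05; Secondary 03E17, 54D80}

\begin{abstract}
We give a short, self-contained proof of Shelah's theorem that a regular
uncountable cardinal $\lambda$ with $\lambda^{<\lambda}=\lambda$ and
$\covM=2^\lambda$ carries a very reasonable ultrafilter. We also shorten
his ZFC construction of a weakly reasonable ultrafilter.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
In search of a counterpart of $P$--points on a regular uncountable cardinal
$\lambda$, Shelah \cite{Sh:830} introduced two classes of ultrafilters. The
{\em weakly reasonable\/} ones are those which stay far from the club
filter. The {\em very reasonable\/} ones are, in addition, generated by a
$({<}\lambda^+)$--directed system of sequences of ultrafilters on bounded
intervals. He proved two existence theorems.
\begin{enumerate}
\item[(a)] There is a weakly reasonable ultrafilter on $\lambda$
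  \cite[\S 1]{Sh:830}.
\item[(b)] If $\lambda^{<\lambda}=\lambda$ and $\covM=2^\lambda$, then there
  is a very reasonable ultrafilter on $\lambda$
  \cite[Theorem 2.14]{Sh:830}.
\end{enumerate}
Our main purpose is to give a simpler proof of (b).

The original proof relies on a combinatorial characterization of the order
on the generating sequences and on four separate Baire category arguments,
each in its own tree. These serve to decide a set, to bound a pair, to bound
a chain, and to secure weak reasonability. The only variant known to us is
due to Ros{\l}anowski and Shelah \cite[Theorem 2.10]{RoSh:889}. It has the
same hypotheses and a similar proof, and it produces a system which is
``linked and big'' rather than directed.

We construct instead a centered family of {\em closed subsets\/} of a space
$S$ consisting of $\lambda$ ultrafilters. The space is compact with respect
to families of size less than $\lambda$, so centeredness is the only
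condition to be maintained. There is also just one kind of task: to
diagonalize a $\lambda$--sequence of closed sets. One category argument
(Lemma \ref{diag}) performs it, and each of the required properties is then
read off by choosing a suitable sequence. The order on generating sequences
is used only through its definition.

Several ingredients come from earlier work. The overall pattern is that of
the construction of selective ultrafilters on $\omega$ from
${\rm cov}({\mathcal M})=2^{\aleph_0}$; see Canjar \cite{Ca90}. Restricting
attention to $\lambda$ many ultrafilters, and choosing a sequence of them by
a category argument, are ideas from Shelah's proof. Closing a set under
ultrafilter limits is a classical way to obtain small spaces with some
compactness (see Saks and Stephenson \cite{SaSt71} and Ginsburg and Saks
\cite{GiSa75}), and a related closure appears in
\cite[Definition 1.7]{RoSh:889}. Our sets $S_p$ and centered families
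correspond to the sets $\Sigma(p)$ and the linked families of
\cite[\S 2]{RoSh:889}. What we add is the use of arbitrary closed sets, which
reduces the whole construction to a single task.

In the first section we prove (a), by a pared-down form of Shelah's counting
argument. The second section, which takes only a definition from the first,
contains the proof of (b). The last section states two questions. No result
from the papers above is used in the proofs.
\medskip

\noindent{\bf Notation:}\quad We work in ZFC, with the following
conventions.
\begin{enumerate}
\item $\lambda$ is a regular uncountable cardinal. The words ``bounded'' and
  ``club'' refer to $\lambda$, and $[\alpha,\beta)$ is an interval of
  ordinals.
\item Filters are proper. An ultrafilter on a set $Z\subseteq\lambda$ is
  identified with the ultrafilter it generates on $\lambda$.
\item A family of sets is {\em centered\/} if each of its finite subfamilies
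  has non-empty intersection.
\end{enumerate}

\begin{definition}
\begin{enumerate}
\item $\gdl$ is the least size of a {\em dominating\/} family, that is, of a
  family $\cF\subseteq{}^\lambda\lambda$ such that for each
  $h\in{}^\lambda\lambda$ some $f\in\cF$ satisfies $h(\alpha)<f(\alpha)$ for
  all large enough $\alpha<\lambda$. (By diagonalization, $\gdl>\lambda$.)
\item We give ${}^\lambda\lambda$ the topology with basic open sets
  $\{\eta:s\subseteq\eta\}$ for $s\in{}^{<\lambda}\lambda$. The ideal
  $\Mkkk$ is the $({<}\lambda)$--complete ideal generated by the nowhere
  dense sets, and $\covM$ is the least number of its members needed to cover
  ${}^\lambda\lambda$.
\end{enumerate}
\end{definition}

All that we use about $\covM$ is that fewer than $\covM$ dense open sets have
a point in common.

\section{Weakly reasonable ultrafilters}
To obtain a weakly reasonable ultrafilter we have to put one set into it for
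each member of a dominating family. The lemma below shows that there is
always room for the next set.

\begin{definition}[{\cite[Definition 1.4]{Sh:830}}]
\label{weak}
For $f\in{}^\lambda\lambda$ and $C\subseteq\lambda$ put
\[W(f,C)=\bigcup\big\{[\delta,\delta+f(\delta)):\delta\in C\big\}.\]
A uniform ultrafilter $D$ on $\lambda$ is {\em weakly reasonable\/} if to
each non-decreasing unbounded $f\in{}^\lambda\lambda$ there corresponds a
club $C$ with $W(f,C)\notin D$.
\end{definition}

Both of our constructions will provide such a club for every
$f\in{}^\lambda\lambda$.

\begin{lemma}
\label{avoid}
Let $f\in{}^\lambda\lambda$ and let $\cA$ be a family of fewer than $\gdl$
unbounded subsets of $\lambda$. Then there is a club $C$ such that
$A\setminus W(f,C)$ is unbounded for every $A\in\cA$.
\end{lemma}

\begin{proof}
For $A\in\cA$ let $g_A(\alpha)$ be the least element of $A$ which is
$\geq\delta+f(\delta)$ for all $\delta\leq\alpha$. Note that
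$g_A(\alpha)\geq\alpha$. The functions $g_A$ do not form a dominating family,
so there is $h\in{}^\lambda\lambda$ such that, for each $A\in\cA$, we have
$g_A(\alpha)\leq h(\alpha)$ for unboundedly many $\alpha$. Let
$C=\{\delta<\lambda:(\forall\alpha<\delta)(h(\alpha)<\delta)\}$.

Suppose that $g_A(\alpha)\leq h(\alpha)$ and $\delta\in C$. If
$\delta\leq\alpha$, then $\delta+f(\delta)\leq g_A(\alpha)$. If
$\delta>\alpha$, then $g_A(\alpha)\leq h(\alpha)<\delta$. Hence
$g_A(\alpha)\in A\setminus W(f,C)$.
\end{proof}

\begin{theorem}[Shelah]
\label{zfc}
Every regular uncountable cardinal $\lambda$ carries a weakly reasonable
ultrafilter.
\end{theorem}

\begin{proof}
Let $\{f_\xi:\xi<\gdl\}$ be dominating. By induction on $\xi$ choose clubs
$C_\xi$ so that all finite intersections of the sets
$B_\xi=\lambda\setminus W(f_\xi,C_\xi)$ are unbounded: at stage $\xi$ apply
\ref{avoid} to $f_\xi$ and to the finite intersections of members of
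$\{\lambda\}\cup\{B_\zeta:\zeta<\xi\}$. Let $D$ be an ultrafilter containing
all $B_\xi$ and all co-bounded sets. Given $f$, choose $\xi$ and $\vare$ with
$f(\delta)<f_\xi(\delta)$ for all $\delta\geq\vare$. Then
$W(f,C_\xi\setminus\vare)$ is disjoint from $B_\xi$, so it is not in $D$.
\end{proof}

\section{Very reasonable ultrafilters}
We first recall the generating systems. Then we define the space $S$, prove
the diagonalization lemma and deduce the main theorem.

\begin{definition}[{\cite[Definition 2.5]{Sh:830}}]
\label{very}
\begin{enumerate}
\item A member $p$ of $\bqz$ consists of a club $C^p$ of limit ordinals and,
  for each $\delta\in C^p$, a non-principal ultrafilter $d^p_\delta$ on the
  interval $Z^p_\delta=\big[\delta,\min(C^p\setminus(\delta+1))\big)$.
\item For $p,q\in\bqz$ let
\[\fil(p)=\{A\subseteq\lambda: A\in d^p_\delta\mbox{ for all large enough }
  \delta\in C^p\},\]
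  and write $p\leq^0 q$ if $\fil(p)\subseteq\fil(q)$. For $G\subseteq\bqz$
  let $\fil(G)=\bigcup_{p\in G}\fil(p)$.
\item A weakly reasonable ultrafilter is {\em very reasonable\/} if it equals
  $\fil(G)$ for some $G\subseteq\bqz$ which is
  {\em $({<}\lambda^+)$--directed}, meaning that any $\lambda$ or fewer
  members of $G$ have a $\leq^0$--upper bound in $G$.
\end{enumerate}
\end{definition}

Each $\fil(p)$ is a filter containing the co-bounded sets. We require the
$d^p_\delta$ to be non-principal, as in \cite{RoSh:890}; this can only
strengthen the theorem.

\begin{definition}
An ultrafilter on $\lambda$ is {\em local\/} if it is non-principal and has a
bounded member. Let $S$ be a set of local ultrafilters. The {\em closed\/}
subsets of $S$ are the sets
\[S(\cA)=\{d\in S:\cA\subseteq d\}\qquad\mbox{for }
  \cA\subseteq\cP(\lambda).\]
For $A\subseteq\lambda$ we write $S(A)$ instead of $S(\{A\})$.
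\end{definition}

These are the closed sets of the Stone topology on $S$, and an intersection
of closed sets is closed.

\begin{lemma}
\label{space}
If $\lambda^{<\lambda}=\lambda$, then there is a set $S$ of at most $\lambda$
local ultrafilters such that
\begin{enumerate}
\item[(a)] $S(A)\neq\emptyset$ for every infinite $A\subseteq\lambda$, and
\item[(b)] every centered family of fewer than $\lambda$ closed subsets of
  $S$ has non-empty intersection.
\end{enumerate}
\end{lemma}

\begin{proof}
For each infinite cardinal $\kappa<\lambda$ fix an ultrafilter $e_\kappa$ on
$[\kappa]^{<\omega}$ which contains $\{u:i\in u\}$ for every $i<\kappa$.
Given local ultrafilters $d_u$ for $u\in[\kappa]^{<\omega}$, put
\[\lim\nolimits_\kappa d_u=
  \big\{A\subseteq\lambda:\{u:A\in d_u\}\in e_\kappa\big\}.\]
This is a non-principal ultrafilter. It is local because, $\lambda$ being
regular, one bounded set belongs to all the $d_u$.

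Choose a non-principal ultrafilter on each countably infinite subset of
$\lambda$, and let $S$ be the closure of this collection under the operations
$\lim_\kappa$. Then (a) holds. We start with at most
$\lambda^{\aleph_0}=\lambda$ points and use at most $\lambda$ operations,
each with fewer than $\lambda$ arguments, so
$|S|\leq\lambda^{<\lambda}=\lambda$.

For (b), list the family as $\{S(\cA_i):i<\kappa\}$, with repetitions if
necessary, and choose $d_u\in S\cap\bigcap_{i\in u}S(\cA_i)$. A set
$A\in\cA_i$ belongs to $d_u$ whenever $i\in u$, so it belongs to
$\lim_\kappa d_u$. Hence $\lim_\kappa d_u\in\bigcap_{i<\kappa}S(\cA_i)$.
\end{proof}

From now on we assume $\lambda^{<\lambda}=\lambda$ and fix $S$ as in
\ref{space}.

\begin{definition}
\begin{enumerate}
\item For $\alpha<\lambda$ let $T_\alpha=S(\lambda\setminus\alpha)$.
\item For $p\in\bqz$ let $S_p=S\big(\bigcap_{\delta\in C^p}d^p_\delta\big)$.
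  This closed set contains every $d^p_\delta$ which lies in $S$.
\item We say that $p\in\bqz$ {\em diagonalizes\/} a sequence
  $\bar{K}=\langle K_i:i<\lambda\rangle$ of closed subsets of $S$ if
  $d^p_\delta\in K_i$ whenever $\delta\in C^p$ and $i\leq\delta$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{diag}
Let $\cK$ be a centered family of fewer than $\covM$ closed sets, with
$T_\alpha\in\cK$ for all $\alpha<\lambda$. Let
$\bar{K}=\langle K_i:i<\lambda\rangle$ be a sequence of members of $\cK$.
Then there is $p\in\bqz$ such that $p$ diagonalizes $\bar{K}$ and
$\cK\cup\{S_p\}$ is centered.
\end{lemma}

\begin{proof}
Let $\cL$ be the family of finite intersections of members of $\cK$, so
$|\cL|<\covM$. By \ref{space}(b), for each $\delta<\lambda$ the set
\[Y_\delta=T_\delta\cap\bigcap_{i\leq\delta}K_i\]
meets every $L\in\cL$. List it, possibly with repetitions, as
$Y_\delta=\{y(\delta,j):j<\lambda\}$.

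Each $\eta\in{}^\lambda\lambda$ determines an increasing continuous sequence
$\langle\delta_\xi:\xi<\lambda\rangle$ and ultrafilters
$\langle d_\xi:\xi<\lambda\rangle$ as follows. Start with $\delta_0=\omega$.
Given $\delta_\xi$, put $d_\xi=y(\delta_\xi,\eta(\xi))$ and let
$\delta_{\xi+1}$ be the least limit ordinal with
$[\delta_\xi,\delta_{\xi+1})\in d_\xi$. There is such an ordinal below
$\lambda$, as $d_\xi$ is local and lies in $T_{\delta_\xi}$. The club
$\{\delta_\xi:\xi<\lambda\}$ and the ultrafilters $d_\xi$ form a member
$p_\eta$ of $\bqz$ which diagonalizes $\bar{K}$.

For $L\in\cL$ let $U_L$ be the set of those $\eta$ for which some $d_\xi$
lies in $L$. It is open, since $d_\xi$ depends only on $\eta\rest(\xi+1)$. It
is also dense: any $s\in{}^\xi\lambda$ determines $\delta_\xi$, and if
$y(\delta_\xi,j)\in L$, then every $\eta\supseteq s$ with $\eta(\xi)=j$ is in
$U_L$. Choose $\eta\in\bigcap_{L\in\cL}U_L$ and let $p=p_\eta$. All the
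$d_\xi$ lie in $S_p$, so $S_p$ meets every $L\in\cL$.
\end{proof}

\begin{theorem}[Shelah]
\label{main}
Let $\lambda$ be a regular uncountable cardinal with
$\lambda^{<\lambda}=\lambda$ and $\covM=2^\lambda$. Then $\lambda$ carries a
very reasonable ultrafilter.
\end{theorem}

\begin{proof}
As $|S|\leq\lambda$, we can list all $\lambda$--sequences of closed subsets
of $S$ as $\langle\bar{K}^\xi:\xi<2^\lambda\rangle$. We define an increasing
continuous chain of centered families $\cK_\xi$ of closed sets, with
$|\cK_\xi|\leq\lambda+|\xi|$. Let $\cK_0=\{T_\alpha:\alpha<\lambda\}$, which
is centered by \ref{space}(a). If $\cK_\xi\cup\{K^\xi_i:i<\lambda\}$ is
centered, apply \ref{diag} to this family and $\bar{K}^\xi$. Call the result
$p_\xi$ and put $\cK_{\xi+1}=\cK_\xi\cup\{S_{p_\xi}\}$. Otherwise put
$\cK_{\xi+1}=\cK_\xi$.

Let $\cK=\bigcup_{\xi<2^\lambda}\cK_\xi$, let $G$ be the set of all $p_\xi$
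that were defined, and let $D=\fil(G)$. Then $\cK$ is centered, it contains
every $T_\alpha$ and every $S_p$ with $p\in G$, and
\begin{enumerate}
\item[$(\otimes)$] if $K_i$ are closed sets and $\cK\cup\{K_i:i<\lambda\}$ is
  centered, then some member of $G$ diagonalizes
  $\langle K_i:i<\lambda\rangle$.
\end{enumerate}
In particular $G\neq\emptyset$. We apply $(\otimes)$ three times.
\medskip

\noindent (1)\quad {\em $G$ is $({<}\lambda^+)$--directed.}\quad Given
$r_i\in G$ for $i<\lambda$, let $q\in G$ diagonalize
$\langle S_{r_i}:i<\lambda\rangle$. Suppose that $A\in\fil(r_i)$, and choose
$\vare\in C^{r_i}$ such that $A\in d^{r_i}_\delta$ for all
$\delta\in C^{r_i}\setminus\vare$. Then $A\cup[0,\vare)$ belongs to
{\em every\/} $d^{r_i}_\delta$, hence to every member of $S_{r_i}$. So for
$\delta\in C^q$ with $\delta\geq\max(i,\vare)$ we have
$A\cup[0,\vare)\in d^q_\delta$, and therefore $A\in d^q_\delta$. Thus
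$r_i\leq^0 q$ for all $i<\lambda$.

It follows that $D$ is a filter containing the co-bounded sets.
\medskip

\noindent (2)\quad {\em $D$ is a uniform ultrafilter.}\quad Let
$A\subseteq\lambda$. Since $S=S(A)\cup S(\lambda\setminus A)$, there is
$B\in\{A,\lambda\setminus A\}$ for which $\cK\cup\{S(B)\}$ is centered. If
$p\in G$ diagonalizes the constant sequence with value $S(B)$, then
$B\in\fil(p)\subseteq D$. The ultrafilter $D$ is uniform because it has no
bounded member.
\medskip

\noindent (3)\quad {\em $D$ is weakly reasonable.}\quad Given
$f\in{}^\lambda\lambda$, let $p\in G$ diagonalize
$\langle T_{i+f(i)}:i<\lambda\rangle$. Then for each $\delta\in C^p$ we have
\[Z^p_\delta\cap[\delta+f(\delta),\lambda)\in d^p_\delta.\]
In particular this set is non-empty, so
$[\delta,\delta+f(\delta))\subseteq Z^p_\delta$. The intervals $Z^p_\delta$
are pairwise disjoint, so the displayed sets are all disjoint from
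$W(f,C^p)$. Hence $\lambda\setminus W(f,C^p)\in\fil(p)\subseteq D$.
\end{proof}

\begin{remark}
Under the same hypotheses, any family $\cB$ of fewer than $2^\lambda$ subsets
of $\lambda$ whose finite intersections are unbounded extends to a very
reasonable ultrafilter. Indeed, add the sets $S(B)$, for $B\in\cB$, to
$\cK_0$. The family remains centered by \ref{space}(a), each $\cK_\xi$ still
has size less than $2^\lambda$, and $(\otimes)$ applied to constant sequences
gives $\cB\subseteq D$.
\end{remark}

\section{Open problems}
The hypothesis on $\covM$ enters only through Lemma \ref{diag}, and our
argument does not show whether it can be omitted. So the following question
of \cite[\S 4]{Sh:830} (see also \cite[Problem 4.6]{RoSh:890}) is not settled
here.

\begin{problem}
Does ZFC prove that every regular uncountable cardinal carries a very
reasonable ultrafilter?
\end{problem}

On $\omega$, Ketonen \cite{Ke76} obtained $P$--points from
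${\mathfrak d}=2^{\aleph_0}$ alone. This suggests an intermediate question.

\begin{problem}
Does Theorem \ref{main} remain true when $\covM=2^\lambda$ is replaced by
$\gdl=2^\lambda$?
\end{problem}

\end{document}
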